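# Bound to Limp: Exact Limits on the Size and Lifetime of the Local Asymmetry in Water's Hydrogen Bond Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that the two hydrogen bonds which a water molecule donates, or accepts, usually differ widely in strength, and that their order is lost within about 100 fs. These findings refer to particular potentials and state points. We derive counterparts that hold for arbitrary many-body potentials. First, the mean-square force on a molecule sets an optimal lower bound on the fraction of asymmetric molecules. Second, the published quartiles and mean strengths are reproduced by independent bonds with one adjustable parameter, so they do not demonstrate a pairing of strong with weak bonds. We give a metric that can. Our main result is a speed limit: no classical equilibrium dynamics relaxes the asymmetry faster than frictionless motion on its potential of mean force. This bound needs only a static histogram and a thermal velocity, and it is attained. For ambient water, the published bond-length difference gives an estimated 92 fs between exchanges of the short and the long bond. A probe of that duration still sees nearly two thirds of the asymmetry.

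## 1 Introduction

Most of what sets water apart from other liquids is attributed to its network of hydrogen bonds (HBs) [1]. On average this network is tetrahedral, and the two HBs that a molecule donates are equivalent, as are the two that it accepts. How far they are equivalent at a given instant has been debated since X-ray absorption spectra were read as evidence for chains and rings of strong bonds [2].

*Ab initio* molecular dynamics (AIMD) has supplied much of the answer. Fernández-Serra and Artacho found that the two donated bonds differ in bond order by a factor of about two [3]. Kühne and Khaliullin quantified the effect with charge-transfer energies, followed its decay, and compared the liquid with ice [4,5]. Elgabarty and Kühne reviewed this local asymmetry, likened it to a limp, and argued that it says more than a broad distribution of HB strengths does [6]. Later work has reported correlated fluctuations of nearby HBs [7] and a growth of the asymmetry towards the water surface [9]. Two-dimensional infrared spectroscopy has detected anti-correlated HBs for water dissolved in dimethylformamide [8].

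Each of these results describes one potential or one sample, which leaves three questions open. Must the asymmetry occur in every model of water? Do its reported statistics require correlated bonds? What fixes its lifetime?

In this article we address these questions analytically. We begin with the static asymmetry and show that thermal equilibrium enforces it. We then turn to the dynamics and prove a sharp bound on the relaxation function of Refs. [4,6]. The bound follows from an extension of transition-state theory to finite times and distances, which to our knowledge is new. Finally, we work out what a probe of finite duration observes. No new simulations are reported. All numbers follow from the formulas and the stated inputs.

## 2 The Origin of the Instantaneous Asymmetry

### 2.1 Asymmetry parameters and their reported statistics

Let $E_{\rm 1st}\ge E_{\rm 2nd}>0$ be the magnitudes of the two largest charge-transfer energies of one type at a molecule. The asymmetry parameter is [4,6]

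$$\gamma=1-E_{\rm 2nd}/E_{\rm 1st}. \tag{1}$$

It is written $\gamma_D$ for electron donation and $\gamma_A$ for electron acceptance.

At 300 K, AIMD gives $\langle E_{\rm 1st}\rangle\approx25$ and $\langle E_{\rm 2nd}\rangle\approx12$ kJ mol⁻¹. The larger of $\gamma_A$ and $\gamma_D$ exceeds 1/2, 2/3 and 5/6 in about 75%, 50% and 25% of the molecules. The two O–O distances differ on average by about 0.2 Å. In 6–7% of the cases the second bond is so distorted that back-donation outranks it [4].

Throughout, brackets denote canonical averages in a periodic box with potential energy $U$, and $\beta=1/k_BT$. We write $[y]_+=\max(y,0)$.

### 2.2 A floor set by thermal equilibrium

Two bonds of the same type lie on opposite sides of a mirror plane of the molecule. Let $u$ be the logarithm of the ratio of the strongest contacts on the two sides, with contacts near the plane shared smoothly between them. Where necessary, cap $|u|$ at $-\ln(1-\gamma)$. For a molecule with one bond on each side, $\gamma=1-e^{-|u|}$. We assume that $u$ is a Lipschitz function of the nuclear coordinates, which permits kinks when partners change.

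Let $\partial$ be the derivative with respect to a rigid translation of the molecule normal to the mirror plane. This motion shortens one bond and lengthens the other. The force along it, $F=-\partial U$, defines a length

$$\ell=\frac{k_BT}{\langle F^2\rangle^{1/2}}=\frac{1}{\Omega}\sqrt{\frac{k_BT}{M}}, \tag{2}$$

where $M$ is the molecular mass and $\Omega$ is the Einstein frequency for this direction.

**Result 1.** *Fix $\gamma_*$ and put $h=-\ln(1-\gamma_*)$. Suppose that the conditional mean slope satisfies $\langle\partial u\,|\,u\rangle\ge\Lambda>0$ for $|u|<h$, and let $s=\Lambda\ell$. Then, for any potential with finite $\langle F^2\rangle$,*

$$\Pr(\gamma\ge\gamma_*)\ \ge\ \sup_{0<z<\pi/2}\ \cos^2 z\left(1-\frac{h^2}{4s^2z^2}\right). \tag{3}$$

*The right-hand side is positive whenever $h<\pi s$, and it cannot be raised using $h$ and $s$ alone.*

To see this, note that the translation leaves the orientation of the molecule unchanged. Integration by parts against the Boltzmann factor and the Cauchy–Schwarz inequality then give, for bounded Lipschitz $f$,

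$$\langle f'(u)\,\partial u\rangle=-\beta\langle f(u)F\rangle\le \sqrt{Y}/\ell,\qquad Y=\langle f(u)^2\rangle. \tag{4}$$

Put $k=z/h$. Choose $f(u)=\tan ku$ for $|u|<h$, and continue it by the constants $\pm\tan z$ outside. Then $f'=k(1+f^2)$ inside and $f'=0$ outside. With $Q=\Pr(|u|\ge h)$, eqn (4) yields

$$sk\left(1+Y-\frac{Q}{\cos^2z}\right)\le\sqrt Y\le skY+\frac{1}{4sk}. \tag{5}$$

The unknown $Y$ cancels. Solving for $Q$ gives eqn (3), because $|u|\ge h$ implies $\gamma\ge\gamma_*$.

For optimality, take a single coordinate with constant slope $\Lambda$ and a density of $u$ whose logarithmic derivative is $-2kf(u)$. This density is proportional to $\cos^2ku$ inside and has exponential tails. Here $\beta F=-2k\Lambda f$, so that $Y=1/(4s^2k^2)$ and every inequality above is an equality. As $z$ runs from 0 to $\pi/2$, the ratio $h/s$ covers all of $(0,\pi)$. This extremal density is Huber's least informative distribution [10], and eqn (4) is a classical hypervirial relation.

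The result also covers quantum nuclei. In the path integral, evaluate $u$ and the mirror plane on one bead, and translate all beads of the molecule together. The spring terms do not change, so eqn (3) holds with $F$ replaced by the bead-averaged force.

As an illustration, assume $E\propto e^{-\lambda R}$ with $\lambda=3$ Å⁻¹ and tetrahedral bond directions, so that $\Lambda=2\lambda\sin54.7^\circ$. Take for $\Omega$ the HB stretch frequency of 200 cm⁻¹. Then $s\approx0.48$. For each type of bond, at least 51% of the molecules have $\gamma\ge1/4$ (take $z=0.57$), and at least 14% have $\gamma\ge1/2$ (take $z=0.95$).

This floor is about the size of the asymmetry in ice. There the reported mean, standard deviation and correlation coefficient (18.7 kJ mol⁻¹, 7.1 kJ mol⁻¹ and 0.1) [5,6] give a relative root-mean-square difference of 0.51 between the two bonds, which is close to $s$. The liquid lies well above the floor, and we next ask what this surplus implies.

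### 2.3 Contrasting a broad distribution with strong–weak pairing

Suppose that all bonds of a four-coordinated network are independent. Each is broken, with negligible strength, with probability $\varepsilon$. Otherwise its strength has the gamma density proportional to $E^{\kappa-1}e^{-E/E_0}$. We take $1-(1-\varepsilon)^2=0.065$ from the reported 6–7%, and we set the mean strength to the reported $\bar E=18.5$ kJ mol⁻¹ [4]. Only $\kappa$ remains, and we choose $\kappa=5/2$.

For two intact bonds, $E_1/(E_1+E_2)$ has a symmetric beta distribution and is independent of $E_1+E_2$. Writing $\cos\psi=(E_1-E_2)/(E_1+E_2)$, the angle $\psi$ therefore has density $(8/3\pi)\sin^4\psi$ on $[0,\pi]$. Since $|\cos\psi|=\gamma/(2-\gamma)$, integration gives

$$\Pr(\gamma\le\gamma_*)=(1-\varepsilon)^2\left[1-\frac2\pi\left(\psi_*-\frac23\sin2\psi_*+\frac1{12}\sin4\psi_*\right)\right], \tag{6}$$

where $\cos\psi_*=\gamma_*/(2-\gamma_*)$. The rare pairs with two broken bonds are counted as asymmetric. The probability that neither $\gamma_A$ nor $\gamma_D$ exceeds $\gamma_*$ is the square of eqn (6).

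Similarly, $\langle|\cos\psi|\rangle=16/(15\pi)$. The mean strengths of the stronger and the weaker bond are thus $\bar E(1\pm K)$, with $K=\varepsilon+16(1-\varepsilon)/(15\pi)=0.361$.

**Table 1.** Reported statistics and the independent-bond law.

| Quantity | AIMD [4,6] | Independent bonds |
|---|---|---|
| $\max(\gamma_A,\gamma_D)>1/2$ | 75% | 75.0% |
| $\max(\gamma_A,\gamma_D)>2/3$ | 50% | 51.2% |
| $\max(\gamma_A,\gamma_D)>5/6$ | 25% | 24.6% |
| $\langle E_{\rm 1st}\rangle$ / kJ mol⁻¹ | 25 | 25.2 |
| $\langle E_{\rm 2nd}\rangle$ / kJ mol⁻¹ | 12 | 11.8 |

The agreement is within the precision of the reported values. It does not show that real HBs are independent. For example, the model gives 16% for $\gamma>0.8$ and cannot reproduce the unequal acceptor and donor fractions, 18% and 26%, of Ref. [5]. It does show that the statistics in Table 1 are no evidence for pairing.

A valid test is the excess asymmetry $\delta=\langle\gamma\rangle-\langle\gamma\rangle_0$. Here $\langle\gamma\rangle_0$ is computed from two strengths drawn independently from the pooled one-bond distribution.

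Suppose that the molecules fall into any number of environments $\eta$, and that within each the two bonds are independent and identically distributed. Let $\chi_\eta(q)$ be the characteristic function of $\ln E$ in environment $\eta$. Averaging the identity

$$1-\gamma=e^{-|\ln(E_1/E_2)|}=\frac1\pi\int_{-\infty}^{\infty}\frac{e^{iq\ln E_1}\,e^{-iq\ln E_2}}{1+q^2}\,dq$$

in the two ways gives

$$\delta=-\frac1\pi\int_{-\infty}^{\infty}\frac{\big\langle|\chi_\eta(q)|^2\big\rangle_\eta-\big|\langle\chi_\eta(q)\rangle_\eta\big|^2}{1+q^2}\,dq\ \le0. \tag{7}$$

This is the positive-definite kernel argument familiar from two-sample tests [11]. Heterogeneity of this kind, including a two-state mixture, can only lower the mean asymmetry. A positive $\delta$ excludes all such mixtures at once. For perfect pairing of one fixed strong and one fixed weak bond, $\delta=\langle\gamma\rangle/2>0$.

## 3 Dynamics of the Asymmetry: A Speed Limit

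### 3.1 Surviving triples and their thermal velocity

We now treat the nuclei classically, with Newton's equations and canonical initial conditions. As in Ref. [4], a *triple* is a molecule together with its two strongest partners of one type. The indicator $S$ equals one if the triple keeps its members throughout the time interval considered, and zero otherwise.

Let $x$ be a signed measure of the asymmetry of a triple, such as $E_1-E_2$, $\ln(E_1/E_2)$ or the difference of O–O distances $R_1-R_2$. We assume that $x$ is locally Lipschitz in the coordinates and has a continuous positive density $p$. Averages include both orders of the partners, so $p$ is even.

The relaxation function of Refs. [4,6] ranks the bonds at time zero and follows their difference. It equals $G(t)/\langle S\rangle$, where

$$G(t)=\langle S\,{\rm sgn}(x_0)\,x_t\rangle=\langle S|x_t|\rangle-L(t),\qquad L(t)=2\langle S\,|x_t|\,\mathbf 1\{x_0x_t<0\}\rangle. \tag{8}$$

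Thus $L$ is the loss of asymmetry caused by changes of ranking. Without partner exchange, $G(t)=\mu-L(t)$ with $\mu=\langle|x|\rangle$.

At any fixed configuration, $\dot x$ is Gaussian with mean zero and variance

$$w^2=k_BT\sum_n\frac{|\nabla_nx|^2}{m_n}, \tag{9}$$

whatever the potential. The sum runs over the nuclei. For $x=R_1-R_2$ and O–O–O angle $\theta$,

$$w^2=(4-2\cos\theta)\,k_BT/m_{\rm O}\le6k_BT/m_{\rm O}. \tag{10}$$

Let $\bar w$ be an upper bound on $w$, and let $\phi$ be the centred Gaussian density with variance $\bar w^2$.

### 3.2 Passage between two degrees of asymmetry

For $a<b$, let $P_t(a,b)$ be the probability that a triple survives for a time $t$ and has $x_0\le a$ and $x_t\ge b$.

We compare the liquid with a single frictionless particle of mass $k_BT/\bar w^2$ moving in the potential of mean force $-k_BT\ln p$. If the particle is launched from $a$ with speed $v$, its speed at $y$ and its time of flight to $b$ are

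$$V(y;v)=\sqrt{v^2+2\bar w^2\ln\frac{p(y)}{p(a)}},\qquad \tau(v)=\int_a^b\frac{dy}{V(y;v)}. \tag{11}$$

We set $\tau=\infty$ if the radicand does not stay positive.

**Result 2.** *For any many-body potential and all $t>0$,*

$$P_t(a,b)\le p(a)\int_0^\infty v\,\phi(v)\,[t-\tau(v)]_+\,dv. \tag{12}$$

The derivation has three steps.

*Counting passages.* Follow one molecule over a long interval $[0,\Theta+t]$. A *passage* is a stretch of time during which a surviving triple moves from $x=a$ to $x=b$ while staying strictly between these values. Distinct passages do not overlap.

A time origin contributes to $P_t(a,b)$ only if the following window of length $t$ contains a whole passage. A passage of duration $D_i$ is contained in the windows of a set of origins of length $[t-D_i]_+$. The contributing origins in $[0,\Theta]$ therefore have total length at most $\sum_i[t-D_i]_+$.

*Reduction to a static average.* Let $g\ge0$ be a continuous function on $[a,b]$ with $t_g=\int_a^bg\,dy\le t$. Along every passage, however irregular, $\int g(x)\dot x\,dt'=t_g$. Hence $t_g-D_i=\int_i(g\dot x-1)\,dt'$, and

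$$[t-D_i]_+\le(t-t_g)+\int_i[g(x)\dot x-1]_+\,dt'.$$

We sum over passages, take the equilibrium average, divide by $\Theta$ and let $\Theta\to\infty$. With $\nu_{ab}$ the mean number of passages per unit time,

$$P_t(a,b)\le(t-t_g)\,\nu_{ab}+\big\langle\mathbf 1\{a<x<b\}\,[g(x)\dot x-1]_+\big\rangle. \tag{13}$$

Every passage crosses every intermediate level upwards. So $\nu_{ab}$ is at most the one-way flux through any such level [12,13]:

$$\nu_{ab}\le\frac{\bar w}{\sqrt{2\pi}}\min_{[a,b]}p=p(a)\int_{v_0}^\infty v\phi(v)\,dv. \tag{14}$$

Here $v_0$, defined by $v_0^2=2\bar w^2\ln[p(a)/\min p]$, is the threshold launch speed for reaching $b$.

*Choice of the weight.* Take $v_*>v_0$ with $\tau(v_*)\le t$, and put $g(y)=1/V(y;v_*)$. Then $t_g=\tau(v_*)$.

The function $[g\dot x-1]_+$ is convex in $\dot x$, so its Gaussian average can only increase when $w$ is replaced by $\bar w$. Eqn (11) gives $p(y)\phi(V)=p(a)\phi(v)$ and, at fixed $y$, $V\,dV=v\,dv$. The last term of eqn (13) is therefore at most

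$$\begin{aligned}
\int_a^b dy\,p(y)\int_{V(y;v_*)}^\infty\left[\frac{V}{V(y;v_*)}-1\right]\phi(V)\,dV
&=p(a)\int_{v_*}^\infty dv\,v\phi(v)\int_a^b\left[\frac1{V(y;v_*)}-\frac1{V(y;v)}\right]dy\\
&=p(a)\int_{v_*}^\infty v\phi(v)\,[\tau(v_*)-\tau(v)]\,dv.
\end{aligned}\tag{15}$$

On $(v_0,\infty)$, the time $\tau$ decreases continuously to zero. If $\tau(v_*)=t$ has a solution, the first term of eqn (13) vanishes and eqn (15) is the claimed bound. Otherwise $\tau<t$ on this whole interval. We then let $v_*$ decrease to $v_0$ and add eqn (14) multiplied by $t-\tau(v_*)$. This again gives eqn (12) and completes the derivation.

For $b\to a$, eqn (12) reduces to the flux bound of transition-state theory [12]. The new content lies in the time of flight. No Markov property, friction model or separation of time scales has been assumed. Moreover, eqn (13) does not need a uniform bound on $w$. It can be applied to charge-transfer energies, or to $\gamma$ itself, once their gradients are sampled on static snapshots.

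### 3.3 Relaxation of the ranking

Let $X(v,t)$ be the greatest distance that the frictionless particle reaches within time $t$ when launched from zero with speed $v$.

**Result 3.** *For any many-body potential and all $t>0$,*

$$L(t)\le4p(0)\int_0^tdt'\int_0^\infty v\,\phi(v)\,X(v,t')\,dv. \tag{16}$$

*If $p$ is smooth and $-(\ln p)'(x)\le x/\sigma_*^2$ for $x>0$, the frictionless particle attains equality for all $t\le\pi\sigma_*/(2\bar w)$.*

Indeed, the symmetry $x\to-x$ gives $L(t)=4\int_0^\infty P_t(0,b)\,db$. Insert eqn (12) and write $[t-\tau]_+=\int_0^t\mathbf 1\{\tau<t'\}\,dt'$. The levels $b$ reached before time $t'$ form an interval of length $X(v,t')$, which proves eqn (16).

For the equality, put $\omega_*=\bar w/\sigma_*$. The particle obeys $\ddot x\ge-\omega_*^2x$ while $x>0$. After it leaves zero, the quantity $\dot x\sin\omega_*t-\omega_*x\cos\omega_*t$ is therefore nondecreasing from the value zero. Hence $\dot x>0$ for $\omega_*t<\pi/2$. The same holds backwards in time, so no orbit turns within a time $t$ of crossing zero.

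Each passage from 0 to $b$ then accounts for exactly $[t-\tau]_+$ origins. Passages with launch speed $v$ occur at the rate $p(0)v\phi(v)\,dv$. Eqn (12) with $a=0$, and with it eqn (16), is thus an equality.

For a Gaussian histogram of variance $\sigma^2$, put $\omega=\bar w/\sigma$. Then $X=(v/\omega)\sin\omega t$ up to the first quarter period, and $\mu=\sigma\sqrt{2/\pi}$. Eqn (16) becomes

$$L(t)\le\mu\,(1-\cos\omega t),\qquad 0\le\omega t\le\pi/2. \tag{17}$$

This resembles the cosine bounds of Mandelstam–Tamm type for linear autocorrelation functions [14]. Those bounds do not control the ranking, however. Eqn (17) assumes only that the one-time histogram is Gaussian, and the process itself need not be.

### 3.4 A limit that needs no histogram

When the shape of $p$ is unknown, a weaker bound is still available.

**Result 4.** *Let $c=0.6527\ldots$ be the smallest positive root of $c^3-3c^2+1=0$. Then*

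$$L(t)\le c\,t\,\langle w^2\rangle^{1/2}. \tag{18}$$

*No smaller constant is valid for all stationary reversible motions with a given mean-square velocity.*

Microscopic reversibility gives $L=\langle S(|x_0|+|x_t|)\mathbf 1\{x_0x_t<0\}\rangle$. Cut a long trajectory into maximal stretches on which the triple survives and $x\ne0$. Consider one stretch, with time $r\in(0,D)$.

The value $|x(r)|$ can be the end point of a sign change only if $r<t$ and the stretch begins at a zero of $x$. It can be the starting point of one only if $r>D-t$ and the stretch ends at a zero. Let $n(r)\in\{0,1,2\}$ count how many of these two conditions hold. The stretch contributes at most $\int|x|\,n\,dr$ to the time integral of $L$.

Let $N$ be an antiderivative of $n$. If both ends are zeros of $x$, choose $N(D/2)=0$. If only one is, let $N$ vanish at the other end. If neither is, $n=0$. The boundary terms vanish on integrating by parts, so

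$$\int_0^D|x|\,n\,dr\le\Big(\int_0^D\dot x^2dr\Big)^{1/2}\Big(\int_0^DN^2dr\Big)^{1/2}. \tag{19}$$

With one zero, $\int N^2dr=\min(t,D)^3/3\le t^2D/3$. With two zeros and $d=t-D/2$,

$$\frac1D\int_0^DN^2dr=\begin{cases}D^2/3,&D\le t,\\[2pt] (t^3-4d^3)/[3(t-d)],&t\le D\le2t,\\[2pt] 2t^3/(3D),&D\ge2t.\end{cases} \tag{20}$$

The first and last expressions are at most $t^2/3<c^2t^2$. The middle one is largest where $t^3-12td^2+8d^3=0$, that is, at $d=ct/2$. Its value there is $c^2t^2$.

Every stretch therefore contributes at most $ct\,(D\int\dot x^2dr)^{1/2}$. Summing with the Cauchy–Schwarz inequality and averaging with Jensen's inequality gives eqn (18). Equality holds for a periodic motion with uniformly random phase, half period $D=(2-c)t$, and $d|x|/dr\propto-N(r)$ on each half period.

### 3.5 Time scales in ambient water

The bounds limit how early the ranking can be forgotten. How often it changes is given exactly by Rice's formula [13]:

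$$\nu=\langle\delta(x)|\dot x|\rangle=\sqrt{2/\pi}\;p(0)\,\langle w\rangle_{x=0}. \tag{21}$$

If the histogram peaks at zero, then $p\le p(0)$ forces $\mu\ge1/[4p(0)]$. The mean time between exchanges then satisfies

$$1/\nu\le\sqrt{8\pi}\;\mu/\langle w\rangle_{x=0}. \tag{22}$$

We evaluate these expressions for $x=R_1-R_2$ at 300 K, with the following inputs.

- For $\mu$ we use the reported 0.2 Å. This value was obtained by ranking the bonds by energy, which can only underestimate $\langle|x|\rangle$.
- For $w$ we use the tetrahedral value of eqn (10), 8.53 Å ps⁻¹. The strict maximum, 9.67 Å ps⁻¹, would lower the first two entries of Table 2 by 12%.
- We neglect partner exchange, since about 80% of the triples survive for 0.5 ps [4].

**Table 2.** Time scales obtained from static inputs alone.

| Quantity | Histogram | Eqn | Value |
|---|---|---|---|
| First zero of $G$ | any | (18) | ≥ 36 fs |
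| First zero of $G$ | Gaussian | (17) | ≥ 46 fs |
| Mean time between exchanges | Gaussian | (21) | 92 fs |
| Mean time between exchanges | peaked at zero | (22) | ≤ 118 fs |

In AIMD the ranking has reversed by about 80 fs [4], and the HB oscillation seen by infrared spectroscopy has a half period of 85 fs [15]. The comparison is approximate, because the AIMD ranking is by energy. Still, Table 2 recovers this time scale without any dynamical input.

It follows that any model with this asymmetry and a single-peaked histogram exchanges its short and long bonds on this time scale, whatever its viscosity or HB lifetime. A strong–weak exchange time near 100 fs, like that reported in support of a polymer picture of water [16], is therefore no evidence for a special structure.

Eqns (10) and (21) also make an exact prediction for flexible classical molecules. The exchange rate of the O–O ranking is independent of the hydrogen mass and scales as $m_{\rm O}^{-1/2}$.

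## 4 Spectroscopic Signature of the Asymmetry: Finite Time Resolution

References [4,6] estimate the asymmetry visible to a probe of duration $t$ by averaging the relaxation function from 0 to $t$. This fixes the ranking at the start of the window. A probe that averages over the window knows nothing of that ranking. It sees

$$A(t)=\langle S\,|\bar x|\rangle,\qquad\bar x=\frac1t\int_{-t/2}^{t/2}x_r\,dr, \tag{23}$$

where $S$ now refers to the whole window.

Rank the bonds at the midpoint instead. We have $|\bar x|\ge{\rm sgn}(x_0)\,\bar x$ and, almost surely, ${\rm sgn}(x_0)\,x_r=|x_r|-2|x_r|\mathbf 1\{x_0x_r<0\}$. Survival over the window implies survival between 0 and $r$, and negative $r$ is equivalent to positive $r$ by time reversal. Hence

$$A(t)\ge\frac1t\int_{-t/2}^{t/2}\langle S|x_r|\rangle\,dr-\frac2t\int_0^{t/2}L(r)\,dr. \tag{24}$$

Without partner exchange, the right-hand side is exactly the published estimator evaluated at $t/2$. This holds for every choice of $x$, including the charge-transfer energies. Any level of asymmetry on the published time-averaged curves therefore remains visible to a probe twice as slow.

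For a Gaussian histogram, eqns (17) and (24) give

$$\frac{A(t)}{\mu}\ge\frac{\sin(\omega t/2)}{\omega t/2},\qquad\omega t\le\pi, \tag{25}$$

with equality for harmonic motion. With the inputs of Section 3.5, a 50 fs probe sees at least 88% of the bond-length asymmetry, and a 92 fs probe at least 63%. For the same harmonic motion, the estimator of Refs. [4,6] is zero at 92 fs.

## 5 Conclusions

The local asymmetry of water's HB network has so far been established one simulation or sample at a time. We have shown that its existence and its early relaxation obey limits that hold for any potential. The mean-square force on a molecule, together with the sensitivity of the bond strengths to displacement, guarantees a minimum population of asymmetric molecules. The static histogram and the thermal velocity guarantee that their ranking persists at least as long as it would under frictionless motion. Both limits are optimal for the information they use.

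These results also change the interpretation of the limp. Its best-known statistics follow from a broad distribution of independent bonds, and its 100 fs time scale follows from equipartition. Evidence for strong–weak pairing in neat water has to come from a quantity such as the excess asymmetry of eqn (7), which can be evaluated on existing snapshots.

Several limitations remain. With illustrative inputs, the static floor reaches the asymmetry of ice but not that of the liquid. The dynamical results are classical and do not describe the slow tail of the relaxation. Our numerical time scales refer to O–O distances, because we do not have the gradients of the charge-transfer energies. Sampling those gradients would turn eqn (13) into a bound on transitions between any two classes of $\gamma$, without following a single trajectory in time.
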